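\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title[]{How close to 1 is a difference of two harmonic numbers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Steinerberger showed that $\sum_{\ell=n}^{m} 1/\ell$ is infinitely often within $n^{-2}(\log n)^{-5/4+\varepsilon}$ of $1$. We raise the exponent $5/4$ to $5/4+1/408$. We also prove that the distance is always at least $n^{-2-o(1)}$, which settles the remaining half of a question of Erd\H{o}s and Graham. The first result comes from passing the Heilbronn exponent $1/2$ for fractional parts of $\gamma d^2$ with $d$ odd. The second comes from running Siegel's method for a product of Bessel functions, uniformly in their order.
\end{abstract}

\maketitle

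\section{Harmonic Sums Close to 1}
\subsection{Introduction.} Add up $1/n, 1/(n+1), \dots$, stop as soon as the sum reaches $1$, and call the excess $\varepsilon_n$. Erd\H{o}s and Graham \cite[p.~41]{erd} (see also Problem 314 in \cite{bloom}) suggested that
$$ \liminf_{n\to\infty} n^2\varepsilon_n = 0 \qquad \mbox{and that} \qquad \lim_{n\to\infty} n^{2+\delta}\varepsilon_n=\infty \quad \mbox{for all } \delta>0.$$
Lim and Steinerberger \cite{ls} proved the first statement and left the second one open. Their strongest result is that, for each $\varepsilon>0$, the inequality
$$ \left| \sum_{\ell=n}^{m}\frac1\ell-1\right| \leq \frac{1}{n^2(\log n)^{5/4-\varepsilon}}$$
has infinitely many solutions; they remark that the sum can be made to exceed $1$. We improve this estimate and we prove the second statement.

\subsection{Better approximations.} The exponent $5/4$ is not optimal.

\begin{theorem}[Upper bound]\label{thm:upper} Let $\varepsilon>0$. Infinitely many pairs $(m,n)\in\mathbb{N}^2$ satisfy
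$$ 0< \sum_{\ell=n}^{m}\frac1\ell-1 \leq \frac{1}{n^2(\log n)^{5/4+1/408-\varepsilon}}.$$
\end{theorem}

The gain is small, but $5/4$ is where Weyl's inequality stops. Let $\|\cdot\|$ denote the distance to $\Z$. By \cite{ls}, the exponent $1+\sigma/2$ corresponds to solving $\|\gamma d^2\|\leq d^{-\sigma}$ in \emph{odd} integers $d$, for one specific $\gamma$, and Weyl's inequality gives every $\sigma<1/2$. We go beyond this for all $\gamma$ of irrationality exponent $2$, meaning that for each $\eta>0$ there is $c>0$ with $\|u\gamma\|\geq c u^{-1-\eta}$ for all $u\in\mathbb{N}$.

\begin{theorem}[Odd squares]\label{thm:odd} Let $\gamma\in\mathbb{R}$ have irrationality exponent $2$ and let $0<\sigma<103/204$. For all large $N$ there are an odd $1\leq d\leq N$ and $l\in\Z$ with
$$ d^{-3/2}\leq \gamma d^2-l\leq N^{-\sigma}.$$
\end{theorem}

\subsection{A lower bound.} The power $n^2$ in Theorem \ref{thm:upper} cannot be increased.

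\begin{theorem}[Lower bound]\label{thm:lower} For all sufficiently large $n$ and all $m\geq n$,
$$ \left| \sum_{\ell=n}^{m}\frac1\ell-1\right| \geq \frac{1}{n^2}\exp\left(-(\log n)^{1-1/6000}\right).$$
In particular, $n^{2+\delta}\varepsilon_n\to\infty$ for all $\delta>0$.
\end{theorem}

We have not optimized the constants $1/408$ and $1/6000$. If $\gamma d^2$ behaved randomly modulo $1$, the true exponent of the logarithm would be $3/2$. We prove neither an upper nor a lower bound of that strength.

\subsection{Related results} The exponent $1/2$ for $\|\gamma d^2\|$ goes back to Heilbronn \cite{heilbronn}. Zaharescu \cite{zah} obtained $4/7$ at all scales and $2/3$ infinitely often. His theorems do not control the parity of $d$, and so they do not apply here. We do start from his idea of linearizing the problem by means of a modular square root. We combine it with Linnik's large sieve argument for the least non-residue \cite{linnik}, and with a determinant method in the spirit of Bombieri--Pila \cite{bp} and Huxley \cite{huxley}. The counting problem that arises is of the kind studied by Heath-Brown \cite{hb}. That our $\gamma$ has irrationality exponent $2$ follows from work of Zudilin \cite{zud} and Fischler--Rivoal \cite{fr}. The proof of Theorem \ref{thm:lower} follows the method of Siegel and Shidlovskii \cite{shid}; the additional work lies in making it uniform in a growing parameter.

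\section{Proofs: the Common Part}
\subsection{Outline} There are three steps.
\begin{enumerate}
\item \textit{Reduction.} Good pairs $(m,n)$ are described by two odd integers $k,d$, and their quality is measured by $d^2F_k(1)-\sinh(1)/3$ for an explicit entire function $F_k$. This step is due to Lim and Steinerberger. We redo it in terms of Pad\'e approximants because we need the function $F_k$ and not only its value at $1$.
\item \textit{Lattices.} In \S 3 we make this quantity small.
\item \textit{Auxiliary functions.} In \S 4 we show that it is never very small.
\end{enumerate}
We write $U\lesssim V$ for $U=\Oh(V)$.

\subsection{Part 1. Asymptotics.} For $m\geq n$ put
$$ S=\sum_{\ell=n}^m\frac1\ell,\qquad A=2m+1,\qquad B=2n-1,\qquad \xi=B(A-eB),$$
and let $\xi^*=\sinh(1)/3=0.3917\dots$

\begin{lemma}\label{lem:asym} If $\xi=\Oh(1)$, or if $S-1=\Oh(n^{-2})$, then
$$ S-1=\frac{\xi-\xi^*}{eB^2}+\Oh(n^{-4}).$$
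\end{lemma}
\begin{proof} The Euler--Maclaurin formula for the midpoint rule gives
$$ S=\log\frac AB+\frac{1}{6A^2}-\frac{1}{6B^2}+\Oh(n^{-4}).$$
Since $A/B=e+\xi/B^2$, the second hypothesis implies the first. Under the first, the right-hand side is $1+\xi/(eB^2)+(e^{-2}-1)/(6B^2)+\Oh(n^{-4})$.
\end{proof}

\subsection{Part 2. Pad\'e approximants.} Throughout, $K=2k+1$. The polynomials
$$\theta(z)=\theta_k(z)=\sum_{j=0}^k\frac{(2k-j)!}{j!\,(k-j)!}z^j$$
satisfy the classical identities
\begin{equation}\label{eq:theta}
\theta_{k+1}=(4k+2)\theta_k+z^2\theta_{k-1},\qquad z\theta''-(z+2k)\theta'+k\theta=0,
\end{equation}
\begin{equation}\label{eq:pade}
\theta(-z)e^z-\theta(z)=(-1)^k\frac{z^{K}}{k!}\int_0^1x^k(1-x)^ke^{zx}\,dx.
\end{equation}
(Compare coefficients for \eqref{eq:theta} and integrate by parts for \eqref{eq:pade}.) Let $D=z\,d/dz$. By \eqref{eq:theta}, the functions $z^{-K/2}e^{\pm z/2}\theta(\mp z)$ solve the modified Bessel equation $4D^2w=(K^2+z^2)w$. Their products
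$$ y_+=z^{-K}e^{z}\theta(-z)^2,\qquad y_0=z^{-K}\theta(z)\theta(-z),\qquad y_-=z^{-K}e^{-z}\theta(z)^2$$
therefore form a basis of solutions of
\begin{equation}\label{eq:ode}
D^3y=(K^2+z^2)Dy+z^2y.
\end{equation}
We are interested in the entire solution
$$ F(z)=F_k(z)=(-1)^k(y_+-y_0)=\frac{\theta(-z)}{k!}\int_0^1x^k(1-x)^ke^{zx}\,dx.$$

\begin{lemma}\label{lem:F} Write $\phi_j=F^{(j)}(0)$. Then
\begin{enumerate}
\item $|F(z)|\leq e^{2|z|}$ for all $z\in\mathbb{C}$;
\item $\phi_j=0$ for odd $j<K$, $|\phi_j|\leq1$ for $j\leq K/2$, and
$$\phi_{2j}=(-1)^j\frac{(1\cdot3\cdots(2j-1))^2}{\prod_{i=-j}^j(K+2i)};$$
\item $F(1)=1/K+\Oh(K^{-3})$.
\end{enumerate}
\end{lemma}
\begin{proof} The beta integral gives $F(0)=1/K$. The coefficient of $z^j$ in $\theta$ is at most $\theta(0)/(2^jj!)$, so $|\theta(z)|\leq\theta(0)e^{|z|/2}$, and the first claim follows. Equation \eqref{eq:ode} says that $(j^2-K^2)\phi_j=(j-1)^2\phi_{j-2}$ for $j\geq1$. This gives the second claim, and also $|\phi_j|\leq|\phi_2|\lesssim K^{-3}$ for $1\leq j\leq K/2$. For $j>K/2$ we use Cauchy's estimate $|\phi_j|/j!\leq(2e/j)^j$. Summing the Taylor series gives the third claim.
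\end{proof}

\subsection{Part 3. Rational approximation.} Let $p_k=\theta_k(1)$ and $q_k=\theta_k(-1)$. By \eqref{eq:theta} these are odd positive integers and $\log q_k\sim k\log k$. For odd $d \geq 1$, the equation
\begin{equation}\label{eq:pair}
(A,B)=(dp_k,dq_k)
\end{equation}
thus defines a pair $(m,n)$, and for this pair
\begin{equation}\label{eq:xi}
\xi=d^2q_k(p_k-eq_k)=(-1)^{k+1}d^2F_k(1).
\end{equation}

\begin{lemma}\label{lem:conv} If $n$ is large and $|\xi-\xi^*|\leq1/20$, then \eqref{eq:pair} holds with $k$ and $d$ odd.
\end{lemma}
\begin{proof} We use Euler's expansion $(e+1)/(e-1)=[2;6,10,14,\dots]$. By \eqref{eq:theta}, its convergents have numerators $(p_k+q_k)/2$ and denominators $(p_k-q_k)/2$. The integers $A'=(A+B)/2$ and $B'=(A-B)/2$ satisfy
$$ B'\left|A'-\frac{e+1}{e-1}B'\right|=\frac{B'\xi}{(e-1)B}=\frac\xi2+o(1)<\frac12.$$
Legendre's criterion shows that $A'/B'$ is a convergent, which gives \eqref{eq:pair} with $d=\gcd(A',B')$. Here $d$ is odd because $B$ is, and $k$ is odd because $\xi$ and $F_k(1)$ are both positive.
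\end{proof}

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:odd}}
Suppose that $\gamma$ is close to $a/u$ and that $a\equiv rb^2\pmod u$ with $r$ small. Then short vectors $(d,y)$ of the lattice $y\equiv bd\pmod u$ make $\|\gamma d^2\|$ small. To have $d$ odd we need a short \emph{basis}, and so we must avoid lattices with one very short vector. We force many primes to divide $u$ and choose the sign of $b$ modulo each of them so as to lengthen the shortest vector. This can only fail in a rare situation, whose occurrences we then count.

\subsection{Setup.} Let $\gamma$ have irrationality exponent $2$. Fix $\mu>0$ and $t\in\mathbb{N}$ with
\begin{equation}\label{eq:mu}
99\mu+105/t<2.
\end{equation}
Implied constants may depend on $\gamma,\mu,t$. Let $Y\to\infty$ and put
$$ Z=Y^{1/t},\quad M=Y^\mu,\quad Q=Y^2M^4,\quad \delta=Q^{-1/2}=\frac{1}{YM^2},\quad \beta=\frac{Z^2\delta}{Y}.$$
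Note that $Z^6M^4\leq Y^{1/2}$. Let $\mathcal P$ be the set of products of $t$ distinct primes from $[Z/2,Z]$. It has $Y^{1-o(1)}$ elements, all in $[2^{-t}Y,Y]$. A set is \emph{negligible} if it has $\Oh(Y^{1-c})$ elements for a fixed $c>0$. We often use that a nonzero integer of size $Y^{\Oh(1)}$ has $Y^{o(1)}$ divisors.

\begin{lemma}\label{lem:bohr} Let $G\geq 1$, $1\leq U\leq Y^4$ and $\eta>0$. Consider the products $gw$ in which $G\leq g<2G$ and $w$ divides some $1\leq u\leq U/G$ with $\|u\gamma\|\leq\eta/G$. There are at most $U\eta\, G^{-1}Y^{o(1)}$ of them.
\end{lemma}
\begin{proof} The points $u\gamma$ with $0\leq u\leq U/G$ are $(G/U)Y^{-o(1)}$-separated modulo $1$. Apart from $u=0$, at most $U\eta\, G^{-2}Y^{o(1)}$ of them lie within $\eta/G$ of $0$. Each leaves $Y^{o(1)}$ choices for $w$ and $\Oh(G)$ choices for $g$.
\end{proof}

\subsection{Square roots.} For each $P\in\mathcal P$, use Dirichlet's theorem to fix coprime integers $a,q$ with
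$$1\leq q\leq Q\qquad\mbox{and}\qquad|Pq\gamma-a|\leq1/Q.$$

\begin{lemma}\label{lem:root} For all $P\in\mathcal P$ outside a negligible set, $\gcd(P,aq)=1$ and there are integers $b$ and $1\leq r\leq Z$ with $rb^2\equiv a\pmod{Pq}$.
\end{lemma}
\begin{proof} If $g=\gcd(P,a)>1$, then $g\geq Z/2$ and $\|(P/g)q\gamma\|\leq1/(Qg)$. We apply Lemma \ref{lem:bohr} with $U=YQ$ and $\eta=1/Q$ to dyadic ranges of $g$. It shows that there are at most $Y^{1+o(1)}/Z$ such $P$, and we discard them.

For the other $P$ put $u=Pq\leq Y^4$. Then $(u,a)$ is a primitive integer point of the parallelogram $|u|\leq YQ$, $|u\gamma-a|\leq1/Q$, whose area is $4Y$. For any $f\geq1$, only $\Oh(1+Y/f)$ primitive points of this parallelogram have $u>0$ and $f\mid u$. Indeed, if we order them by slope, then consecutive points form with the origin non-overlapping triangles of area at least $f/2$. Since $P\mid u$, we obtain
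\begin{equation}\label{eq:div}
\#\{P: f\mid u\}\leq(1+Y/f)\,Y^{o(1)}.
\end{equation}
Summing over the squares $f$ of the primes in $[Z/2,Z]$ shows that the $P$ with $\gcd(P,q)>1$ are negligible.

Let $c=1/(32t+4)$. Call a primitive character $\chi$ of conductor $1<f\leq Y^4$ \emph{exceptional} if $|\sum_{r\leq x}\chi(r)|>2Z^{1-c}$ for some $x\leq Z$. In that case $f>Z^{1-c}$, and the sum exceeds $Z^{1-c}/2$ in modulus at one of the at most $Z^c$ positive multiples $x\leq Z$ of $Z^{1-c}$. The large sieve inequality \cite[Theorem 7.13]{ik} gives
$$\sum_{f\leq R}\ \sum_{\chi \bmod f \text{ primitive}}\Big|\sum_{j\leq X}\alpha_j\chi(j)\Big|^2\leq(R^2+X)\sum_{j\leq X}|\alpha_j|^2$$
for all complex $\alpha_j$. We apply it with $R=Y^4$ and $X=Y^8$ to the $8t$-th power of $\sum_{r\leq x}\chi(r)$. The right-hand side is then at most $Z^{16t+o(1)}$. Hence there are at most $Z^{(16t+1)c+o(1)}\leq Z^{1/2}$ exceptional characters. By \eqref{eq:div}, the $P$ for which $u$ is divisible by one of their conductors are negligible.

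Take any remaining $P$. Inclusion--exclusion over the divisors of $u$ shows that $|\sum_{r\leq Z}\chi(r)|\leq Z^{1-c+o(1)}$ for each non-principal $\chi$ modulo $u$, while the principal character gives $Z^{1-o(1)}$. There are $Y^{o(1)}$ real characters modulo $u$, and so
$$\sum_{r\leq Z}\ \sum_{\chi \bmod u \text{ real}}\chi(ar)>0.$$
The inner sum vanishes unless $ar$ is the square of a unit modulo $u$.
\end{proof}

\subsection{Choosing signs.}

\begin{lemma}\label{lem:signs} If $P$ satisfies the conclusion of Lemma \ref{lem:root}, then one of the following holds.
\begin{enumerate}
\item[(a)] There are an odd $1\leq d\lesssim ZY^2M^3$ and $l\in\Z$ with $d^{-3/2}\leq\gamma d^2-l\lesssim Z^2\delta$.
\item[(b)] There is an integer $1\leq x\leq ZYM^3$ with $\|P\gamma x^2\|\leq\beta$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $u=Pq$, factor $P=\pi_1\cdots\pi_t$ into primes, and give the plane the Euclidean norm
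$$|(x,y)|^2=\frac{x^2/Q+y^2}{u}.$$
For a lattice $\Lambda$ with shortest nonzero vector $v$ and covolume $\det\Lambda$, let $\rho(\Lambda)=|v|^2/\det\Lambda$. By Minkowski's theorem, $\rho(\Lambda)\leq2$. We define
\begin{align*}
\Lambda_0&=\{(x,y)\in\Z^2: y\equiv bx \bmod q\},\\
\Lambda_i&=\{(x,y)\in\Lambda_{i-1}: y\equiv\pm bx \bmod \pi_i\},
\end{align*}
where the sign is chosen so that a given shortest vector $v$ of $\Lambda_{i-1}$ is not in $\Lambda_i$. This is possible. If $v$ satisfied both congruences, then $v/\pi_i\in\Z^2$ because $\pi_i\nmid2b$, and then $v/\pi_i\in\Lambda_{i-1}$ because $\pi_i\nmid q\pi_1\cdots\pi_{i-1}$.

We have $\det\Lambda_0=\delta/P$ and $\det\Lambda_i=\pi_i\det\Lambda_{i-1}$. A nonzero vector of $\Lambda_i$ is either a multiple of $\pi_iv$, or it is independent of $v$ and has length at least $\det\Lambda_{i-1}/|v|$. Writing $\rho_i=\rho(\Lambda_i)$, we get
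$$\rho_i\geq\min\left(\pi_i\rho_{i-1},\frac{1}{\pi_i\rho_{i-1}}\right)\geq\min\left(\pi_i\rho_{i-1},\frac1{2Z}\right),$$
and by induction $\rho_t\geq\min(P\rho_0,1/(2Z))$.

Suppose first that $\rho_0\geq1/P$. Then $\rho_t\geq1/(2Z)$ and $\det\Lambda_t=\delta$, so both vectors of a reduced basis of $\Lambda_t$ have length at most $R=3\sqrt{Z\delta}$. By the Chinese remainder theorem, $\Lambda_t$ contains a vector with first coordinate $1$. Its coset modulo $2\Lambda_t$ comes within $2R$ of every point of the plane. Hence there is $(d,y)\in\Lambda_t$ with $d$ odd and
$$ R\leq\frac{d}{\sqrt{Qu}}\leq5R,\qquad 8R\leq\frac{y}{\sqrt u}\leq12R.$$
The number $l=(ad^2-ry^2)/u$ is an integer, and
$$\gamma d^2-l=\frac{(u\gamma-a)d^2+ry^2}{u}\in[39R^2,\,169ZR^2].$$
Moreover $d^2\lesssim Z\delta YQ^2=ZY^4M^6$ and $d^2\geq Zu/\delta\geq Y/\delta\geq\delta^{-4/3}$. In particular $d^{-3/2}\leq\delta\leq R^2$, and (a) holds.

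Suppose now that $\rho_0<1/P$. Then some nonzero $(x,y)\in\Lambda_0$ with $x\geq0$ has $x^2/Q+y^2<q\delta/P$. We cannot have $x=0$, since then $q\mid y$ and $0<y^2<q$. Also $x^2\leq Q^2\delta/P\lesssim Y^2M^6$. With the integer $l=(ax^2-ry^2)/q$ we find
$$|P\gamma x^2-l|=\frac{|(u\gamma-a)x^2+ry^2|}{q}\leq\frac{Z\delta}{P}\leq\beta,$$
and (b) holds.
\end{proof}

\subsection{Counting the exceptions.} We need a standard fact about polynomial congruences (compare Stewart \cite{stewart}). Let $\omega(E)$ be the number of distinct primes dividing $E$.

\begin{lemma}\label{lem:classes} Let $f\in\Z[x]$ have degree at most $5$ and let $E\neq0$ be an integer. Then $\{x\in\Z:E\mid f(x)\}$ is a union of at most $5^{\omega(E)}$ residue classes, to possibly different moduli.
\end{lemma}
\begin{proof} We may assume that $E$ is a power of a prime $p$ and that $f$ is not constant. Given a solution $x$, let $\zeta\in\overline{\mathbb{Q}}_p$ be a root of $f$ nearest to $x$. If $|x'-\zeta|_p\leq|x-\zeta|_p$, the ultrametric inequality gives $|x'-\zeta'|_p\leq|x-\zeta'|_p$ for every root $\zeta'$, and so $|f(x')|_p\leq|f(x)|_p$. Thus each solution lies in a disc of positive radius about a root, all of whose integer points are solutions (if $x=\zeta$, take the radius $|E|_p$). The integer points of such a disc form a residue class. For each root we keep the largest of these nested classes.
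\end{proof}

\begin{lemma}\label{lem:short} Let $1\leq G\leq Z^5M^4$ and $H=Z^2GM^3$. An interval $I\subset[0,Y^2]$ of length $H$ contains at most $Y^{o(1)}$ integers $x$ for which there are coprime integers $l,w$ with
$$1\leq w\leq Y/G\qquad\mbox{and}\qquad|w\gamma x^2-l|\leq\beta/G.$$
\end{lemma}
\begin{proof} Fix an integer $x_0\in I$. To each solution attach, with $j=x-x_0$, the vector
$$(w,wj,wj^2,wj^3,wj^4,wj^5,\;l,lj,lj^2,lj^3)\in\Z^{10}.$$
Consider the determinant of any ten of these vectors. By subtracting combinations of the first six columns, we may replace $l$ by $l-\gamma w(x_0+j)^2$ in the last four. The determinant is therefore
$$\lesssim H^{21}(Y/G)^6(\beta/G)^4=Z^{50}G^{11}M^{55}Y^{-2}\leq Z^{105}M^{99}Y^{-2}.$$
This is $o(1)$ by \eqref{eq:mu}, so the determinant is $0$. By Cramer's rule, all the vectors are orthogonal to one nonzero integer vector of size $Y^{\Oh(1)}$. In other words, all solutions satisfy
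\begin{equation}\label{eq:rat}
w f_1(x)=l f_2(x),
\end{equation}
where $f_1,f_2\in\Z[x]$ are not both zero, $\deg f_1\leq5$, $\deg f_2\leq3$, and the coefficients have size $Y^{\Oh(1)}$. If $f_2=0$, there are at most five values of $x$. Otherwise we cancel the common factor, losing at most three values of $x$, and assume that $f_1,f_2$ are coprime over $\mathbb{Q}$. The coefficients still have size $Y^{\Oh(1)}$.

The ideal $(f_1,f_2)$ of $\Z[x]$ now contains a nonzero integer $E_0$ of size $Y^{\Oh(1)}$ (the resultant, or $f_2$ itself if it is constant). Since $\gcd(l,w)=1$, equation \eqref{eq:rat} gives $(f_1(x),f_2(x))=E\cdot(l,w)$ with $E\mid E_0$. There are $Y^{o(1)}$ choices of $E$. For each of them, Lemma \ref{lem:classes} shows that $\{x:E\mid f_1(x),\ E\mid f_2(x)\}$ is a union of at most $25^{\omega(E)}=Y^{o(1)}$ residue classes. It remains to show that such a class contains at most five solutions $x$ with this value of $E$.

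Suppose that the class $x_1+h\Z$ contains six. Then $1\leq h\leq H$. The polynomials $g_i(s)=f_i(x_1+hs)/E$ are integer-valued, so $120g_1$ and $120g_2$ have integer coefficients. Put
$$g_3(s)=\gamma\,(x_1+hs)^2g_2(s)-g_1(s).$$
At six distinct integers $s$ we have $|g_2(s)|\leq Y/G$ and $|g_3(s)|\leq\beta/G$. Both degrees are at most $5$. By Lagrange interpolation, the leading coefficients $c_2$ of $g_2$ and $c_3$ of $g_3$ satisfy $0<|c_2|\leq6Y/G$ and $|c_3|\leq6\beta/G$.

If $\deg g_1>\deg g_2+2$, then $|c_3|\geq1/120$, which is impossible. Otherwise, as $\gamma$ is irrational, $120c_3\in120c_2h^2\gamma+\Z$. The positive integer $u=120|c_2|h^2\leq Y^{\Oh(1)}$ then has
$$u\|u\gamma\|\lesssim H^2Y\beta/G^2=Z^6M^4/Y\leq Y^{-1/2}.$$
This contradicts the assumption that $\gamma$ has irrationality exponent $2$.
\end{proof}

\begin{lemma}\label{lem:rare} The $P\in\mathcal P$ with property (b) form a negligible set.
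\end{lemma}
\begin{proof} Let $l_0$ be the integer nearest to $P\gamma x^2$ and let $g=\gcd(P,l_0)$. Write $P=gw$ and $l_0=gl$. Let $G$ be the power of $2$ with $G\leq g<2G$, so that $|w\gamma x^2-l|\leq\beta/G$. We show that each $G$ accounts for at most $Y^{1+o(1)}/Z$ values of $P$.

If $G>Z^5M^4$, this follows from Lemma \ref{lem:bohr} with $u=wx^2$, $U=Z^2Y^3M^6$ and $\eta=\beta$, because $U\beta=Z^4YM^4$. If $G\leq Z^5M^4$, we cover the range of $x$ by $\Oh(Y/(ZG))$ intervals of length $H$. Lemma \ref{lem:short} leaves $Y^{1+o(1)}/(ZG)$ values of $x$. Each $x$ determines the reduced fraction $l/w$, since two candidates would satisfy $|lw'-l'w|\leq2Y\beta<1$. Finally, there are $G$ choices for $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}
\begin{proof} By Lemmas \ref{lem:root}, \ref{lem:signs} and \ref{lem:rare}, alternative (a) occurs for every large $Y$. Define $Y$ by $N=Y^{2+3\mu+2/t}$. For large $N$ we obtain an odd $d\leq N$ with
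$$d^{-3/2}\leq\gamma d^2-l\lesssim Y^{-(1+2\mu-2/t)}.$$
Condition \eqref{eq:mu} allows any $\mu<2/99$ once $t$ is large. The ratio of $1+2\mu-2/t$ to $2+3\mu+2/t$ can thus be brought arbitrarily close to $103/204$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof} If an $E$-function with rational Taylor coefficients takes an irrational value at a rational point, then that value has irrationality exponent $2$. This is \cite[Theorem 1]{fr}; the case we need, a second order equation at a non-singular point, is already in \cite{zud}. It applies to $\sinh(1)$, which is irrational because $e$ is transcendental. The irrationality exponent is invariant under rational M\"obius transformations, so Theorem \ref{thm:odd} applies to
$$\gamma=\frac14\left(1+\frac{1}{\xi^*}\right).$$
Fix $0<\sigma<103/204$. We obtain arbitrarily large odd $d$, and integers $l$, with $d^{-3/2}\leq\gamma d^2-l\leq d^{-\sigma}$. Put $K=4l-d^2$. Then $d^2/\xi^*-K=4(\gamma d^2-l)$, so $K\sim d^2/\xi^*$. Also $K\equiv3\pmod4$, so $K=2k+1$ with $k$ odd. Define $(m,n)$ by \eqref{eq:pair}. By \eqref{eq:xi} and Lemma \ref{lem:F},
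$$\xi-\xi^*=\frac{d^2}{K}-\xi^*+\Oh(K^{-2})=\frac{4\xi^*(\gamma d^2-l)}{K}+\Oh(K^{-2}),$$
and therefore $K^{-7/4}\lesssim\xi-\xi^*\lesssim K^{-1-\sigma/2}$, the middle term being positive. Since $\log n\sim k\log k$, the error term in Lemma \ref{lem:asym} is of smaller order. We conclude that
$$0<S-1\lesssim\frac{1}{n^2}\left(\frac{\log\log n}{\log n}\right)^{1+\sigma/2}.$$
As $\sigma\to103/204$, the exponent tends to $5/4+1/408$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}
By \S 2, we have to bound $6d^2F_k(1)-e+e^{-1}$ away from $0$. As a linear form in $1,e,e^{-1}$, it has coefficients as large as $q_k^2$. We instead treat $F_k$ as a new function. Its first few Taylor coefficients have small denominators, and polynomials of degree below $K/10$ cannot detect that it is built from $e^z$. Implied constants in this section are absolute, and $K$ is large.

\subsection{Denominators.}

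\begin{lemma}\label{lem:den} For $1\leq J\leq K/4$, the numbers $\phi_0,\dots,\phi_{2J}$ have a common denominator of size at most $e^{\Oh(J)}K^{2J+1}/(2J)!$.
\end{lemma}
\begin{proof} Expanding the formula of Lemma \ref{lem:F} in partial fractions gives
$$\phi_{2j}=\frac{1}{16^{j}}\binom{2j}{j}\sum_{i=-j}^j\binom{2j}{j+i}\frac{(-1)^i}{K+2i}.$$
So $16^JW$ is a common denominator, where $W$ is the least common multiple of the odd numbers $K+2i$ with $|i|\leq J$. Suppose that an odd prime power $p^s$ divides exactly $\nu$ of these numbers. Then $\nu\geq\lfloor2J/p^s\rfloor$, and hence
$$\min(\nu,1)\leq\nu-\lfloor2J/p^s\rfloor+\mathbf{1}_{p^s\leq2J}.$$
We multiply by $\log p$ and sum. The power of $2$ in $(2J)!$ is at most $4^J$, so
$$W\leq\frac{4^J}{(2J)!}\cdot\operatorname{lcm}(1,\dots,2J)\cdot\prod_{|i|\leq J}(K+2i).$$
Chebyshev's bound $\operatorname{lcm}(1,\dots,2J)\leq e^{\Oh(J)}$ finishes the proof.
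\end{proof}

\subsection{A uniform zero estimate.} The constant in Shidlovskii's lemma depends on the differential equation, which here varies with $K$. The next two lemmas replace it. Let $1\leq N\leq K/10$.

\begin{lemma}\label{lem:pole} Let $L=L_0+L_1D+L_2D^2$ be a nonzero operator whose coefficients are polynomials of degree less than $N$. Then each of $Ly_+$, $Ly_0$, $Ly_-$ has a pole at $0$.
\end{lemma}
\begin{proof} By \eqref{eq:pade}, the differences $y_\pm-y_0$ are entire. So if one of the three functions has no pole at $0$, then none of them does. In that case $Ly_\pm=S_\pm e^{\pm z}$ and $Ly_0=S_0$, with polynomials $S_\pm,S_0$ of degree at most $N$. Again by \eqref{eq:pade},
$$y_+-2y_0+y_-=z^{-K}e^{-z}\left(\theta(-z)e^z-\theta(z)\right)^2$$
vanishes to order $K$ at $0$. Since $D$ does not lower the order at $0$, the function $S_+e^z-2S_0+S_-e^{-z}$ vanishes there to order at least $K$. It solves a linear differential equation with constant coefficients of order $3N+3\leq K$, so it is identically zero. Thus $S_+=S_0=S_-=0$. But a nonzero operator of order at most $2$ cannot annihilate three linearly independent functions.
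\end{proof}

By \eqref{eq:ode}, the column vector $\mathbf f=(f_1,\dots,f_5)=(e^z,e^{-z},F,DF,D^2F)$ solves $D\mathbf y=\mathcal A\mathbf y$, where $\mathcal A$ is block diagonal with blocks
$$(z),\qquad(-z),\qquad\begin{pmatrix}0&1&0\\0&0&1\\z^2&K^2+z^2&0\end{pmatrix}.$$
For a row vector $\mathbf V=(V_1,\dots,V_5)$ of polynomials, define $\mathbf V^{[0]}=\mathbf V$ and $\mathbf V^{[i+1]}=D\mathbf V^{[i]}+\mathbf V^{[i]}\mathcal A$. Then $D^i(\mathbf V\mathbf y)=\mathbf V^{[i]}\mathbf y$ for every solution $\mathbf y$.

\begin{lemma}\label{lem:rank} Suppose that $\mathbf V\neq0$ has degree less than $N$ and that $\mathbf V\mathbf f$ vanishes at $0$ to order at least $T>4N+12$. Then the vectors $\mathbf V^{[i]}(1)$ with $0\leq i\leq5N-T+24$ span $\mathbb{C}^5$.
\end{lemma}
\begin{proof} Delete the blocks on which $\mathbf V$ vanishes identically, and let $s$ be the size of the system that is left. Put $L=V_3+V_4D+V_5D^2$. As $\mathbf y$ runs through the natural basis of solutions, $\mathbf V\mathbf y$ runs through those of the functions
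$$V_1e^z,\qquad V_2e^{-z},\qquad Ly_+,\quad Ly_0,\quad Ly_-$$
that belong to the remaining blocks. These are linearly independent over $\mathbb{C}$. Indeed, $e^z,1,e^{-z}$ are independent over $\mathbb{C}(z)$, so a relation splits into one between $V_1e^z$ and $Ly_+$, one between $V_2e^{-z}$ and $Ly_-$, and one involving only $Ly_0$. All three are trivial by Lemma \ref{lem:pole}.

The Wronskian of these $s$ functions with respect to $D$ is therefore nonzero. It is the determinant of a fundamental matrix multiplied by
$$\Delta=\det(\mathbf V^{[0]},\dots,\mathbf V^{[s-1]}).$$
So $\Delta$ is a nonzero polynomial, of degree at most $sN+s(s-1)$. By Cramer's rule, each remaining entry of $\Delta\mathbf f$ is a combination of the functions $D^i(\mathbf V\mathbf f)$ with polynomial coefficients. Since $e^z$, $e^{-z}$ and $F$ are nonzero at $0$, it follows that $z^T\mid\Delta$. This forces $s=5$. It also shows that the order $\tau$ of $\Delta$ at $z=1$ is at most $5N+20-T$.

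If the conclusion failed, there would be a solution $\mathbf y$ with $\mathbf y(1)\neq0$ and $\mathbf V^{[i]}(1)\mathbf y(1)=0$ for all $i\leq\tau+4$. Then $\mathbf V\mathbf y$ would vanish at $1$ to order at least $\tau+5$. By Cramer's rule, $\Delta\mathbf y$ would vanish there to order at least $\tau+1$, a contradiction.
\end{proof}

\subsection{The linear form.}

\begin{lemma}\label{lem:form} Let $K$ be large and let $c_1,c_2,c_3$ be integers, not all zero, with $|c_i|\leq6K$. Then
$$|c_1e+c_2e^{-1}+c_3F(1)|\geq\exp\left(-K^{1-1/5500}\right).$$
\end{lemma}
\begin{proof} Let $N$ be the largest multiple of $20$ with $N^{1+1/5000}\leq K$. Put $T=99N/20$ and $X=N^N$. Then $e^{\Oh(N)}=X^{o(1)}$ and $K^N=X^{1+1/5000+o(1)}$. We look for polynomials
$$V_\nu(z)=\sum_{j=0}^{N-1}\frac{N!}{j!}\,x_{\nu j}z^j,\qquad x_{\nu j}\in\Z,$$
such that $R=\mathbf V\mathbf f$ vanishes to order at least $T$ at $0$. This means that
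$$\sum_{\nu=1}^5\ \sum_{j\leq\min(h,N-1)}\binom hj f_\nu^{(h-j)}(0)\,x_{\nu j}=0\qquad\mbox{for }0\leq h<T.$$
The numbers $f_\nu^{(j)}(0)$ are $1$, $(-1)^j$, $\phi_j$, $j\phi_j$ and $j^2\phi_j$. We clear denominators using Lemma \ref{lem:den} with $2J=5N$. By Lemma \ref{lem:F}, this leaves $T$ equations in $5N$ unknowns with integer coefficients bounded by $C=X^{1/1000+o(1)}$. Siegel's lemma gives a nonzero integer solution with
$$|x_{\nu j}|\leq(5NC)^{T/(5N-T)}=(5NC)^{99}\leq X^{0.1}.$$

Let $i\leq N/20+24$. In this range all degrees are at most $K$, so each step from $\mathbf V^{[i]}$ to $\mathbf V^{[i+1]}$ multiplies the sum of the absolute values of the coefficients by at most $2K^2$. Hence $\mathbf V^{[i]}(1)$ is an integer vector with entries at most
\begin{equation}\label{eq:height}
X^{1.1+o(1)}(2K^2)^{N/20+24}\leq X^{1.21}.
\end{equation}
On the circle $|z|=N$ we have $|V_\nu(z)|\leq N!\,X^{0.1}e^N$, and $|f_\nu(z)|\leq e^{\Oh(N)}$ by Lemma \ref{lem:F} and Cauchy's estimate. The Schwarz lemma gives
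$$|R(z)|\leq(e/N)^TX^{1.1+o(1)}=X^{-3.85+o(1)}\qquad\mbox{for }|z|\leq e.$$
Applying Cauchy's estimate to $s\mapsto R(e^s)$ on $|s|=1$, we get
\begin{equation}\label{eq:small}
|\mathbf V^{[i]}(1)\mathbf f(1)|=|D^iR(1)|\leq i!\,X^{-3.85+o(1)}\leq X^{-3.79}.
\end{equation}

By Lemma \ref{lem:rank}, the vector $(c_1,c_2,c_3,0,0)$ and four of these $\mathbf V^{[i]}(1)$ are the rows of a nonsingular integer matrix. Replace its first column by the combination of all five columns with weights $f_1(1),\dots,f_5(1)$. This multiplies the determinant by $e$. The new column consists of $\lambda=c_1e+c_2e^{-1}+c_3F(1)$ and four numbers bounded by \eqref{eq:small}. Expanding along it and using \eqref{eq:height},
$$1\lesssim|\lambda|\,X^{4.84}+K\,X^{3.63}X^{-3.79}.$$
The last term tends to $0$, so $|\lambda|\geq X^{-5}=\exp(-5N\log N)$. The claim follows because $N\leq K^{1-1/5001}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
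\begin{proof} We may assume that $|S-1|\leq1/(1000n^2)$. For large $n$, Lemma \ref{lem:asym} then gives $|\xi-\xi^*|\leq1/20$. By Lemma \ref{lem:conv}, we have $B=dq_k$ and $\xi=d^2F_k(1)\leq1/2$. Each $k$ allows only finitely many $d$, so $k\to\infty$ as $n\to\infty$. Lemma \ref{lem:F} now shows that $d^2\leq K$, and $\log q_k\sim k\log k$ shows that $K\leq\log n$. By Lemma \ref{lem:form},
$$6|\xi-\xi^*|=|-e+e^{-1}+6d^2F_k(1)|\geq\exp\left(-(\log n)^{1-1/5500}\right).$$
This is far larger than $n^{-2}$, so Lemma \ref{lem:asym} yields
$$n^2|S-1|\geq\frac{1}{100}\exp\left(-(\log n)^{1-1/5500}\right)\geq\exp\left(-(\log n)^{1-1/6000}\right)$$
for all large $n$.
\end{proof}

\end{document}
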